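\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\incfree}{\bar{\alpha}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the isoperimetric bounds for the incidence graph of $\PG(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elvey Price, Surani and Zhou estimated, up to a constant factor, how far the vertex-isoperimetric number of the point-hyperplane incidence graph of $\PG(n,q)$ falls below $1$. We give a short, self-contained proof of their theorem, with a smaller error term. The lower bound comes from one quadratic inequality and has no exceptional cases. The upper bound comes from the integer points of a circular cone and the trace map of $\F_q$.

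\medskip
{\it Keywords:}~ vertex-isoperimetric number; incidence-free number; projective space; primitive lattice point

{\it AMS subject classification (2020):}~ 05C40, 05B25
\end{abstract}

\section{Introduction}
\label{sec:int}

A graph expands well if every set containing at most half of its vertices has many neighbours outside itself; see \cite{HLW} for a survey. Incidence graphs of finite projective spaces are classical examples. Their vertex expansion was estimated closely by Elvey Price, Surani and Zhou \cite{ESZ}, and the purpose of this paper is to prove that estimate more simply.

For a set $X$ of vertices of a graph $\Gamma=(V,E)$, write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$. The \emph{vertex-isoperimetric number} is
\[
i_V(\Gamma)=\min\left\{\frac{|N(X)|}{|X|} : X\subseteq V,\ 1\le |X|\le \frac{|V|}{2}\right\}.
\]
Suppose that $\Gamma$ is bipartite, with parts $V_1$ and $V_2$ of the same size $v$. Call $(S,T)$ an \emph{incidence-free pair} if $S\subseteq V_1$, $T\subseteq V_2$, $|S|=|T|$ and no edge joins $S$ to $T$. The largest possible $|S|$ is the \emph{incidence-free number} $\incfree(\Gamma)$. For such a pair the set $X=S\cup(V_2\setminus T)$ has $v$ elements and $N(X)\subseteq V_1\setminus S$. Hence, as observed in \cite{ESZ},
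\begin{equation}
\label{eq:alpha}
i_V(\Gamma)\le 1-\frac{\incfree(\Gamma)}{v}.
\end{equation}

From now on $n\ge2$, and $q=p^e$ with $p$ prime. The graph $\Gamma_{n,q}$ has as its parts the set $V_1$ of points $\langle u\rangle$ and the set $V_2$ of hyperplanes $\langle w\rangle^\perp$ of $\PG(n,q)$, where $u,w\in\F_q^{n+1}\setminus\{0\}$, and adjacency means $u\cdot w=0$. Put
\[
v=\frac{q^{n+1}-1}{q-1},\qquad k=\frac{q^{n}-1}{q-1},\qquad \lambda=\frac{q^{n-1}-1}{q-1},\qquad \tau=q^{\frac{n+1}{2}}.
\]
Each part has $v$ vertices, each point lies on $k$ hyperplanes, and two distinct points lie on $\lambda$ common hyperplanes.

Incidence-free pairs in projective planes and spaces were investigated by Stinson \cite{Stinson} and by De Winter, Schillewaert and Verstraete \cite{DSV}. Mubayi and Williford \cite{MW} and Mattheus, Pavese and Storme \cite{MPS} considered the related independent sets in polarity graphs. Spiro, Adriaensen and Mattheus \cite{SAM} connected $\incfree$ with edge domination. Heering, Metsch, Taranchuk and Weiner \cite{HMTW} connected it with colourings of Kneser graphs, and improved the second-order term in the lower bound for planes of square order.

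We prove the following result. Here and throughout, all implied constants are absolute.

\begin{thm}
\label{thm:main}
Let $n\ge2$ and $q=p^e$, and define $c_{n,q}$ by
\[
i_V(\Gamma_{n,q})=1-c_{n,q}\,\frac{\tau}{v}=1-c_{n,q}\,\frac{q^{\frac{n+1}{2}}(q-1)}{q^{n+1}-1}.
\]
Then
\[
\frac12-O(p^{-1})\le c_{n,q}<1 .
\]
Moreover, if $e(n-1)$ is odd, then $c_{n,q}\ge\gamma-O(p^{-1/2})$, where
\[
\gamma=\frac{(2-\sqrt2)\,\pi}{3\,\zeta(3)}=0.5103\ldots
\]
\end{thm}

This contains the main theorem of \cite{ESZ}, which states that $\frac12-O(p^{\epsilon-1/4})\le c_{n,q}<1$ for $0<\epsilon<\frac14$. The authors of \cite{ESZ} suspected that $c_{n,q}\ge\frac12$ always holds. When $e(n-1)$ is even, this follows from the known bound $\incfree(\Gamma_{n,q})\ge\tau/2$ (see \cite{DSV} and \cite[Section 3]{ESZ}). Theorem~\ref{thm:main} therefore confirms their suspicion whenever $p$ exceeds an absolute constant. We do not settle it for the remaining primes.

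We know of no proof of their theorem other than the original one. There the lower bound for $i_V(\Gamma_{n,q})$ is derived from an auxiliary concave function and its inverse, with separate calculations for $\PG(2,2)$ and $\PG(2,3)$. In Section~\ref{sec:lb} we instead add two instances of a standard inequality and treat all $n$ and $q$ together.

For the upper bound, \cite{ESZ} takes the integer points of a disc and counts lines that miss them, using the primitive circle problem and a weighted version of it. Four results quoted from earlier papers then cover the remaining fields and dimensions. In Section~\ref{sec:ub} a single set of vectors supplies both the points and the lines, so that only one unweighted count is needed, and a single trace argument replaces the four quoted results.

\section{The lower bound for $i_V(\Gamma_{n,q})$}
\label{sec:lb}

Let $\rho=q^{n-1}/\lambda$. From the definitions of $v$, $k$ and $\lambda$,
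\begin{equation}
\label{eq:par}
\rho\le q,\qquad k=\lambda(1+\rho),\qquad k^2=\lambda(v+\rho),\qquad v=q^2\lambda+q+1 .
\end{equation}
The next lemma is a well-known bound for symmetric designs (see \cite{Haemers}), and is also the starting point in \cite{ESZ}. We write it in a form whose right-hand side is linear.

\begin{lemma}
\label{lem:cs}
If no edge of $\Gamma_{n,q}$ joins $S\subseteq V_1$ to $T\subseteq V_2$, then
\[
|S||T|\le\rho\,(v-|S|-|T|).
\]
\end{lemma}

\begin{proof}
We may assume $S\ne\emptyset$. Summing over all hyperplanes $H$, we have
\[
\sum_H|H\cap S|=k|S|,\qquad \sum_H|H\cap S|^2=k|S|+\lambda|S|(|S|-1)=\lambda|S|(|S|+\rho).
\]
At most $v-|T|$ terms are nonzero, so $k^2|S|\le\lambda(v-|T|)(|S|+\rho)$ by the Cauchy--Schwarz inequality. Now substitute $k^2=\lambda(v+\rho)$ and expand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound for $i_V$)]
Suppose that $c_{n,q}\ge1$. Then there is a set $X$ with $1\le|X|\le v$ and $|N(X)|/|X|\le1-\tau/v$. Let $Y$ be the complement of $X\cup N(X)$, and put
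\[
x_i=|X\cap V_i|,\qquad y_i=|Y\cap V_i|,\qquad z=|N(X)|,\qquad t=v-z .
\]
No edge joins $X$ to $Y$. Applying Lemma~\ref{lem:cs} to $(X\cap V_1,Y\cap V_2)$ and to $(Y\cap V_1,X\cap V_2)$, and adding, we get
\begin{equation}
\label{eq:sum}
x_1y_2+x_2y_1\le\rho z .
\end{equation}
We will contradict this inequality.

By the choice of $X$ we have $z<|X|$ and $t\ge\tau$. Since $\tau^2\ge q^3\ge4q(q-1)>(2q-2)^2$, the integer $t$ satisfies $t\ge2q-1\ge q+1$. Thus $z\le q^2\lambda$ by \eqref{eq:par}, and so $\rho z\le q^{n+1}\le t^2$. Equality in both places would give $q^{n+1}=(q+1)^2$, which is impossible. Therefore
\begin{equation}
\label{eq:t}
\rho z<t^2 .
\end{equation}

Let $m=\min\{y_1,y_2\}$. The rest of the argument is symmetric in the two subscripts, so assume $m=y_2$. By \eqref{eq:sum}, $m|X|\le\rho z<\rho|X|$. Hence $m<\rho\le q$, and $2m\le 2q-2<t$. We also have
\[
x_2+m=|V_2\setminus N(X)|\ge t,\qquad y_1+m=2v-z-|X|\ge t ,
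\]
and $|X|+|Y|=z+2t$. It follows that
\begin{align*}
x_1y_2+x_2y_1&=m(|X|+|Y|-2m)+(x_2-m)(y_1-m)\\
&\ge m(z+2t-2m)+(t-2m)^2\\
&=mz+t^2-2m(t-m).
\end{align*}
Here $2m(t-m)\le mt^2/\rho$: this is trivial for $m=0$, and for $m\ge1$ it holds because $2\rho(t-m)\le(t+1)(t-1)$. Using $m<\rho$ and \eqref{eq:t}, we conclude that
\[
x_1y_2+x_2y_1\ge mz+\Bigl(1-\frac m\rho\Bigr)t^2>mz+\Bigl(1-\frac m\rho\Bigr)\rho z=\rho z ,
\]
contrary to \eqref{eq:sum}. Hence $c_{n,q}<1$.
\end{proof}

\section{The upper bound for $i_V(\Gamma_{n,q})$}
\label{sec:ub}

As in \cite{ESZ}, we avoid incidences modulo $p$ by keeping integer inner products strictly between $0$ and $p$. The construction closest to ours is that of Bennett \cite[Section 5.1]{Bennett}, who obtained pairwise non-orthogonal directions from the primitive integer vectors in a cube. (An integer vector is \emph{primitive} if its coordinates have greatest common divisor $1$.) In three dimensions the cube gives about $0.16\,p^{3/2}$ directions. Replacing it by a spherical sector raises the constant above $\frac12$.

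\begin{lemma}
\label{lem:cone}
For each prime $p$ there are sets $A,B\subseteq\F_p^2$ with $|A|=|B|=\gamma p^{3/2}+O(p)$ such that
\[
aa'+b+b'\ne0\qquad\text{for all }(a,b)\in A\text{ and }(a',b')\in B .
\]
\end{lemma}

\begin{proof}
With $\|\cdot\|$ the Euclidean norm, let
\[
K(r)=\{u\in\mathbb{R}^3:\ \|u\|<r,\ \|u\|<u_1+u_3\}.
\]
This is the sector of the open ball of radius $r$ formed by the nonzero vectors at an angle less than $\pi/4$ from $(1,0,1)$. Its volume is $\kappa r^3$, where $\kappa=\frac{2\pi}{3}(1-\cos\frac\pi4)=\gamma\zeta(3)$. For $r\ge1$ its boundary meets $O(r^2)$ cubes of the unit grid, so it contains $L(r)=\kappa r^3+O(r^2)$ integer vectors. For $r<1$ it contains none. Let $P$ be the set of primitive integer vectors in $K(\sqrt p)$. By M\"obius inversion,
\[
|P|=\sum_{j\le\sqrt p}\mu(j)\,L\Bigl(\frac{\sqrt p}{j}\Bigr)
=\kappa p^{3/2}\sum_{j\le\sqrt p}\frac{\mu(j)}{j^3}+O(p)=\gamma p^{3/2}+O(p).
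\]

Let $u,w\in P$. The angle between them is less than $\pi/2$, and $\|u\|\|w\|<p$. Hence
\begin{equation}
\label{eq:dot}
0<u\cdot w<p\qquad\text{and}\qquad\|u\times w\|<p .
\end{equation}
If $u$ and $w$ are proportional modulo $p$, then $p$ divides every coordinate of $u\times w$, so $u\times w=0$. As both vectors are primitive and $u\cdot w>0$, this forces $u=w$. Also, $\|u\|<u_1+u_3$ implies that $u_1$ and $u_3$ are positive. Being less than $p$, they are invertible modulo $p$. So the subsets
\[
A=\Bigl\{\Bigl(\frac{u_2}{u_1},\frac{u_3}{u_1}\Bigr):u\in P\Bigr\},\qquad
B=\Bigl\{\Bigl(\frac{w_2}{w_3},\frac{w_1}{w_3}\Bigr):w\in P\Bigr\}
\]
of $\F_p^2$ are well defined and have $|P|$ elements each. For the elements arising from $u$ and $w$ we have $aa'+b+b'=(u\cdot w)/(u_1w_3)$, which is nonzero in $\F_p$ by \eqref{eq:dot}.
\end{proof}

It remains to pass to general $n$ and $q$. Liftings of this kind go back to \cite{MW,DSV}, and subspaces orthogonal under the trace form were used for a related purpose in \cite{MPS}. The version below enlarges the field and the dimension in one step. Recall that the trace $\Tr:\F_q\to\F_p$ is a nonzero $\F_p$-linear map, so it takes each value $p^{e-1}$ times.

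\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound for $i_V$)]
By \eqref{eq:alpha}, any incidence-free pair $(S,T)$ gives $c_{n,q}\ge|S|/\tau$. For $x,x'\in\F_q^{n-1}$ and $y,y'\in\F_q$, let $(x,y)$ stand for the point $\langle(1,x,y)\rangle$ and $[x',y']$ for the hyperplane $\langle(y',x',1)\rangle^\perp$. Different labels give different vertices, and $(x,y)$ does not lie on $[x',y']$ if
\begin{equation}
\label{eq:tr}
\Tr(x\cdot x')+\Tr(y)+\Tr(y')\ne0 .
\end{equation}

Regard $\F_q^{n-1}$ as a space of dimension $d=e(n-1)$ over $\F_p$, and note that $\tau=p^{e+d/2}$. The bilinear form $\Tr(x\cdot x')$ is nondegenerate. Taking coordinates $\xi_i$ for $x$ in some basis, and $\xi_i'$ for $x'$ in the dual basis, we have $\Tr(x\cdot x')=\sum_{i=1}^d\xi_i\xi_i'$. Let $s=\lfloor d/2\rfloor$ and
\[
U=\{x:\xi_1=\dots=\xi_s=0\},\qquad U'=\{x':\xi'_{s+1}=\dots=\xi'_{2s}=0\}.
\]

\medskip
\textsf{Case 1:} $d=2s$. Then $\Tr(x\cdot x')=0$ on $U\times U'$. With $h=\lfloor p/2\rfloor$, the sets
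\begin{align*}
S&=\{(x,y):x\in U,\ \Tr(y)\in\{0,\dots,h-1\}\},\\
T&=\{[x',y']:x'\in U',\ \Tr(y')\in\{1,\dots,h\}\}
\end{align*}
satisfy \eqref{eq:tr}, and each has $p^{s+e-1}h=\tau h/p$ elements. Thus $c_{n,q}\ge\frac12-\frac1{2p}$.

\medskip
\textsf{Case 2:} $d=2s+1$. Then $\Tr(x\cdot x')=\xi_d\xi_d'$ on $U\times U'$. With $A$ and $B$ from Lemma~\ref{lem:cone}, the sets
\begin{align*}
S&=\{(x,y):x\in U,\ (\xi_d,\Tr(y))\in A\},\\
T&=\{[x',y']:x'\in U',\ (\xi'_d,\Tr(y'))\in B\}
\end{align*}
satisfy \eqref{eq:tr}, and each has $p^{s+e-1}|A|=\tau|A|/p^{3/2}$ elements. Thus $c_{n,q}\ge\gamma-O(p^{-1/2})$. Since $\gamma>\frac12$, this bound exceeds $\frac12$ for all but finitely many primes $p$, and so $c_{n,q}\ge\frac12-O(p^{-1})$.
\end{proof}

For small $p$ one may instead take $A=\{(0,0)\}$ and $B=\{(0,1)\}$ in Case~2, which gives $c_{n,q}\ge p^{-3/2}$. Hence $c_{n,q}$ is bounded below by a positive absolute constant, and $1-i_V(\Gamma_{n,q})$ has order of magnitude $q^{-(n-1)/2}$ uniformly in $n$ and $q$.

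\end{document}
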